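# A Unique Molien Function for Duality

Claude

*Autonomous unpublished manuscript*

**Abstract**

Molien's integral counts gauge invariants, but it gives different answers for two Seiberg dual theories. I determine all of its formal deformations that give the same answer, leaving the measure and the factor of each chiral multiplet arbitrary. Any single duality then forces the answer to be the superconformal index, up to normalization and a rescaling of fugacities. In particular, no rational integrand works.

## 1. Introduction

Dual gauge theories have the same spectrum, so there should be a way of counting it that works in either description. Pouliot [1] proposed the Molien function for this purpose. He noted that Molien's integral misses the magnetic superpotential, and asked whether some generalization gives the same result on both sides of Seiberg duality [2]. He made no claim that such a function would be unique.

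Existence has since been settled. The superconformal index [3,4] is such a generalization, as Dolan and Osborn [5] showed using the integral identities of Spiridonov [6] and Rains [7]. It has been used to test many other dualities (see [8], and [9] for recent work).

Here I prove that there is no other solution. The earlier converse arguments that I know of take the index of a chiral multiplet as given. Kutasov and Lin [10] deduce the magnetic mesons from it, and Gaiotto, Rastelli and Razamat [11] deduce the indices of class S theories. Below it is an unknown, and duality determines it.

The question is modelled on Totaro's theorem [12] that the complex elliptic genus is the universal genus invariant under flops. A one-variable forerunner is the classification by Feldheim and Lanzewizky [13] of the orthogonal polynomials generated by $f(xz)f(x/z)$.

## 2. Generalized Molien functions

For chiral multiplets in representations $R_i$, with fugacities $\xi_i$, the Molien function is

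$$
M=\int d\mu(g)\prod_i \frac1{\det(1-\xi_iR_i(g))}.
$$

I keep only two features of this formula. Each multiplet contributes one factor, and a linear functional is applied to the product. The ingredients are the following.

- $\mathcal O=\mathbb C[[t_1,\dots,t_r]]$ is the ring of power series in any number of auxiliary variables, and $\mathfrak m$ is its maximal ideal.
- $T\in\mathfrak m$ is the fugacity of the superpotential. The F-term of a field of fugacity $\xi$ has fugacity $\bar\xi=T/\xi$.
- $\mathcal R_n$ is the span of the characters of $SU(n)$, with $\mathcal R_1=\mathbb C$. The Haar average is $\langle\,\cdot\,\rangle$.
- A *measure* is any continuous $\mathcal O$-linear map $L:\mathcal R_n[[t]]\to\mathcal O$.
- The *factor* of a multiplet is any series
$$
\Phi(\xi)=\exp\sum_{m\ge1}\left(f_m\xi^m+f_{-m}\bar\xi^{\,m}\right),\qquad f_{\pm m}\in\mathcal R_n[[t]].
$$

The exponential form is no restriction. Any series in $\xi,\bar\xi$ with invertible constant term has this form, up to a factor independent of $\xi$ that can be moved into the measure. The $f_{\pm m}$ are arbitrary class functions, and no plethystic relation among them is assumed.

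To have a generalization of $M$, I require that at $t=0$

$$
L=\langle\,\cdot\,\rangle,\qquad f_m=\tfrac1m\operatorname{tr}R(g^m)\quad(m>0).\tag{1}
$$

Nothing is required of the $f_{-m}$.

The index is one example. It uses the factor $\det\Gamma(\xi R(g))$ and the measure $\langle V\,\cdot\,\rangle$, where

$$
\Gamma(\xi)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/\xi}{1-p^iq^j\xi}
=\exp\sum_{m\ge1}\frac{d_m}{m}\Big(\xi^m-(pq/\xi)^m\Big),
$$

$$
d_m=\frac1{(1-p^m)(1-q^m)},\qquad
V=\prod_{k\ge1}\det(1-p^k\mathrm{Ad}\,g)\det(1-q^k\mathrm{Ad}\,g).
$$

Both $d_m$ and $V$ are power series in $s=p+q$ and $pq$.

## 3. Duality

Fix $N\ge2$, $N'\ge1$ and $F=N+N'$. The electric theory has gauge group $SU(N)$, with quarks and antiquarks of fugacities $x_a,y_a$, $a=1,\dots,F$. The magnetic theory has gauge group $SU(N')$, with quarks and antiquarks of fugacities $v_a,w_a$, and mesons of fugacities $x_ay_{a'}$. The symmetries common to the two theories give

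$$
x_av_a=b,\qquad y_aw_a=c,\qquad \prod_a x_a=b^{N'},\qquad\prod_a y_a=c^{N'},
$$

and the superpotential has fugacity $bc$.

Give each of the five kinds of field its own unknown factor: $\Phi^x,\Phi^y,\Phi^v,\Phi^w$, and for the mesons

$$
\varphi(\xi)=\exp\sum_{m\ge1}\left(a_m\xi^m+a_{-m}\bar\xi^{\,m}\right),\qquad a_{\pm m}\in\mathcal O.
$$

With two unknown measures $L,L'$, duality invariance reads

$$
L\Big[\prod_a\Phi^x(x_a)\Phi^y(y_a)\Big]
=\prod_{a,a'}\varphi(x_ay_{a'})\;L'\Big[\prod_a\Phi^v(v_a)\Phi^w(w_a)\Big].\tag{2}
$$

This is an identity of formal series, in the following sense. The barred fugacities are the monomials

$$
\bar x_a=cv_a,\quad \bar v_a=cx_a,\quad \bar y_a=bw_a,\quad \bar w_a=by_a,\quad \overline{x_ay_{a'}}=v_aw_{a'}.
$$

Assign degree $N'$ to $x_a,y_a$ and degree $N$ to $v_a,w_a$. Both sides are then well-defined series in the monoid generated by these variables. Call a monomial *reduced* if it is not divisible by $bc$ in this monoid. Equation (2) means that, after every factor $bc$ is replaced by $T$, the coefficients of each reduced monomial agree. A *solution* is a set of factors and measures satisfying (1) and (2).

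Rains' theorem [7, Theorem 4.1], in the form used in [5], says that the index satisfies (2) for complex parameters with $pq=bc$, when $p,q,x_a,y_a,v_a,w_a$ all have modulus less than 1. For small values both sides are absolutely convergent series in $s$ and the monomials, so the identity holds coefficient by coefficient.

We may therefore choose $s\in\mathfrak m$ and $\kappa,\tilde\kappa\in1+\mathfrak m$, and evaluate the index at

$$
\kappa x_a,\quad\tilde\kappa y_a,\quad\kappa^{N/N'}v_a,\quad\tilde\kappa^{N/N'}w_a,\qquad pq=(\kappa\tilde\kappa)^{F/N'}T.
$$

This gives a solution $I(s,\kappa,\tilde\kappa)$. Two trivial operations produce further solutions.

- Multiply $L$ and $L'$ by the same $\alpha\in1+\mathfrak m$.
- Change coordinates on the conjugacy classes of either gauge group. That is, take a continuous $\mathcal O$-algebra automorphism $\theta$ of $\mathcal R_n[[t]]$ that is the identity at $t=0$, and replace $f_{\pm m}$ by $\theta(f_{\pm m})$ and the measure by its composite with $\theta^{-1}$. Neither side of (2) changes.

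**Theorem 1.** *For any $N\ge2$ and $N'\ge1$, every solution is obtained from some $I(s,\kappa,\tilde\kappa)$ by these two operations. In particular, both sides of (2) equal $\alpha$ times the superconformal index at rescaled fugacities.*

The proof is in sections 4 and 5. The theorem concerns formal deformations of a single Molien integral. It says nothing about formulas that violate (1), or that sum over holonomies as the lens space indices do [14].

Say that a solution has *Molien's shape* if each factor is $\det\varphi(\xi R(g))$, with the same $\varphi$ as for the mesons.

**Corollary 1.** *A solution of Molien's shape has $\varphi=\Gamma$ with $pq=T$, and both measures are $\alpha\langle V\,\cdot\,\rangle$.*

*Proof.* By the theorem, $a_m=(\kappa\tilde\kappa)^md_m/m$ and $f^x_m=\kappa^md_m\,\theta(\operatorname{tr}g^m)/m$ for $m>0$. Since $f^x_m=a_m\operatorname{tr}g^m$, we get $\theta(\operatorname{tr}g^m)=\tilde\kappa^m\operatorname{tr}g^m$. By Newton's identities, $\det g=1$ is a weighted homogeneous polynomial of degree $N$ in these traces. So $\tilde\kappa^N=1$, whence $\tilde\kappa=1$ and $\theta$ is the identity. The antiquarks give $\kappa=1$ in the same way, and the magnetic quarks then show that the second automorphism is trivial. ∎

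Thus one duality fixes the contribution of every chiral multiplet in every representation, up to the single parameter $s$. The two spacetime derivatives counted by $d_1$ are consequences of duality. So is the decoupling of massive fields, $\varphi(\xi)\varphi(T/\xi)=1$.

**Corollary 2.** *If $T\neq0$, then in no solution is $\exp\sum_{m>0} a_m\xi^m$ a rational function of $\xi$.*

*Proof.* Otherwise it is a finite product $\prod(1-\gamma\xi)^{-n_\gamma}$, with nonzero $\gamma$ in an algebraic closure of the fraction field of $\mathcal O$. Then

$$
(1-p^m)(1-q^m)\sum_\gamma n_\gamma(\gamma/\kappa\tilde\kappa)^m=1\qquad\text{for all }m\ge1.
$$

Geometric sequences with distinct nonzero ratios are linearly independent, and $pq\ne0$. So the identity also holds at $m=0$, where it reads $0=1$. ∎

No finite set of extra bosonic or fermionic variables can therefore make Molien's formula duality invariant.

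## 4. A linear problem

Take independent variables $x_1,\dots,x_n,y_1,\dots,y_n$, and let $g\in SU(n)$ have eigenvalues $z_j$. Write

$$
X=\prod_a x_a,\qquad Y=\prod_a y_a,\qquad P_m(x)=\sum_a x_a^m,
$$

$$
K=K_xK_y,\qquad K_x=\prod_a\frac1{\det(1-x_ag)},\qquad K_y=\prod_a\frac1{\det(1-y_ag^{-1})}.
$$

For a sequence $\ell=(\ell_1,\dots,\ell_n)$ of nonnegative integers, put

$$
[\ell]_x=\det(x_a^{\ell_i}),\qquad \Delta(x)=[n-1,\dots,0]_x,\qquad \chi_\ell=[\ell]_z/\Delta(z).
$$

Multiplying $[\ell]_x$ by $X$ raises every entry by 1. Multiplying it by $P_m(x)$ gives the sum of the $n$ ways of raising one entry by $m$.

Call a strictly decreasing sequence *grounded* if its last entry is 0. The letters $\nu,\nu'$ will always denote grounded sequences. The $\chi_\nu$ are an orthonormal basis of $\mathcal R_n$, and $\chi_\ell$ is unchanged when all entries are raised by 1. Cauchy's identity [15] gives

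$$
(1-X)\Delta(x)K_x=\sum_\nu[\nu]_x\chi_\nu,
\qquad
\langle K\rangle=\frac{1-XY}{(1-X)(1-Y)}\prod_{a,a'}\frac1{1-x_ay_{a'}}.\tag{3}
$$

In particular, the coefficients of $K_x$ span $\mathcal R_n$.

Consider the equation

$$
\omega(K)+\sum_{m\ge1}\big\langle\big(A_mP_m(x)+B_mP_m(y)\big)K\big\rangle
=\langle K\rangle\Big(\eta+\sum_{m\ge1}u_mP_m(x)P_m(y)\Big).\tag{4}
$$

The unknowns are a linear functional $\omega$ on $\mathcal R_n$, class functions $A_m,B_m\in\mathcal R_n$, numbers $u_m$, and a series $\eta=\sum_{j,k\ge0}\eta_{jk}X^jY^k$.

**Lemma.** *Let $n\ge2$ and suppose that (4) holds.*

*(a) We have $\eta_{jk}=0$ for distinct $j,k\ge1$, and*

$$
\eta_{jj}+u_{\ell_1}+\dots+u_{\ell_n}=0\qquad\text{whenever }\ell_1>\dots>\ell_n=j\ge1.\tag{5}
$$

*Hence $u_m=u_2$ for all $m\ge2$, and $u=0$ if $\eta$ is constant.*

*(b) If $u=0$ and $\eta_{10}=0$, then $\eta$ is constant, and there is a derivation $D$ of $\mathcal R_n$ with*

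$$
mA_m=D\operatorname{tr}g^m,\qquad mB_m=D\operatorname{tr}g^{-m},\qquad \omega(f)=\eta\langle f\rangle-\langle Df\rangle.\tag{6}
$$

*For $n=1$ and constant $\eta$, we again have $u=0$, and (6) holds with $D=0$.*

*Proof.* The case $n=1$ follows by comparing coefficients in (4). For $n\ge2$, multiply (4) by $(1-X)(1-Y)\Delta(x)\Delta(y)$:

$$
\begin{aligned}
&\sum_{\nu,\nu'}[\nu]_x[\nu']_y\Big\{\omega(\chi_\nu\bar\chi_{\nu'})+\sum_m\big\langle(A_mP_m(x)+B_mP_m(y))\chi_\nu\bar\chi_{\nu'}\big\rangle\Big\}\\
&\qquad=\Big(\eta+\sum_mu_mP_m(x)P_m(y)\Big)\sum_\nu[\nu]_x[\nu]_y.
\end{aligned}\tag{7}
$$

(a) Look at the coefficient of $[\ell]_x[\ell']_y$, where $\ell,\ell'$ are strictly decreasing and neither is grounded. The left side contributes nothing, because each of its terms leaves one of the two sequences grounded. This eliminates $\omega$, $A$ and $B$ at once.

On the right, $\eta$ contributes $\eta_{\ell_n\ell'_n}$ if $\ell'$ is a translate of $\ell$, and nothing otherwise. The term $P_m(x)P_m(y)$ must raise the entry 0 to $m$ in both determinants. It therefore contributes only when $\ell=\ell'$ and $m$ is an entry of $\ell$. The two reordering signs cancel, so its contribution is $u_m$. This proves (5) and the vanishing of $\eta_{jk}$.

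For $j=1$, equation (5) says that the sum of the $u_m$ over any $n-1$ distinct indices $m\ge2$ is the same. So these $u_m$ are equal. Then $\eta_{22}=-nu_2$ and $\eta_{11}=-u_1-(n-1)u_2$, which gives the last claim.

(b) By (a), $\eta_{jk}=0$ for all $j,k\ge1$. Take the coefficient of $[\ell]_x$ in (7), with $\ell$ not grounded. Since the $\bar\chi_{\nu'}$ are a basis, we obtain

$$
\sum_{i=1}^nA_{\ell_i}\,\chi_{\ell^{(i)}}=\eta_{\ell_n0}\,\chi_\ell,\tag{8}
$$

where $\ell^{(i)}$ is $\ell$ with its $i$-th entry replaced by 0.

The Vandermonde determinant is nonzero, so there are rational functions $\zeta_j$ on the maximal torus with $A_m=\sum_j\zeta_jz_j^m$ for $m=1,\dots,n$. Put $C_m=A_m-\sum_j\zeta_jz_j^m$ for all $m\geq1$. Cramer's rule gives $\sum_iz_j^{\ell_i}\chi_{\ell^{(i)}}=\chi_\ell$ for each $j$, so (8) becomes

$$
\sum_iC_{\ell_i}\chi_{\ell^{(i)}}=\Big(\eta_{\ell_n0}-\sum_j\zeta_j\Big)\chi_\ell.
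$$

We make three successive choices of $\ell$.

- $\ell=(n,\dots,1)$ gives $\sum_j\zeta_j=\eta_{10}=0$.
- $\ell=(m,n-1,\dots,1)$ with $m>n$ gives $C_m=0$, because $\chi_{(0,n-1,\dots,1)}=\pm1$.
- General $\ell$ then gives $\eta_{j0}=0$ for all $j\ge1$.

Since $\sum_j\zeta_j=0$, the vector field $D=\sum_j\zeta_jz_j\,\partial/\partial z_j$ is tangent to the torus $\prod z_j=1$. It sends $\operatorname{tr}g^m$ to $mA_m\in\mathcal R_n$. These traces generate $\mathcal R_n$, so $D$ is a derivation of $\mathcal R_n$.

By the Leibniz rule, the data (6) with $\eta=0$ solve (4) with $u=0$. Subtracting this solution, we may assume $A_m=0$, and it remains to prove (6) with $D=0$.

Now $\eta$ depends only on $Y$. Setting $y=0$ in (4) gives $\omega=\eta_{00}\langle\,\cdot\,\rangle$. Because the coefficients of $K_x$ span $\mathcal R_n$, the rest of (4) says

$$
\sum_mB_mP_m(y)=\eta-\eta_{00}.
$$

Setting $y_2=\dots=y_n=0$ gives $B_m=0$, and hence $\eta=\eta_{00}$. ∎

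## 5. Uniqueness

Let $S$ be a solution. I show by induction on $k$ that, after trivial operations, $S$ agrees with some $I(s,\kappa,\tilde\kappa)$ modulo $\mathfrak m^{k+1}$. For $k\ge1$ the operations and parameters will be altered only by terms in $\mathfrak m^k$. They therefore converge, and the theorem follows. For $k=0$ we compare $S$ with $I(0,1,1)$.

Suppose that two solutions agree modulo $\mathfrak m^k$. By a *variation* I mean the coefficient, in their difference, of a fixed monomial $t^e$ of degree $k$. Replacing a factor $bc$ by $T$ moves a difference from $\mathfrak m^k$ into $\mathfrak m^{k+1}$. Hence the variations of the two sides of (2) agree on every reduced monomial, without any such replacement being made.

**The fields of weight zero.** Introduce a pair of weights:

- $x_a$ for $a>N$, $v_a$ for $a\le N$, and $b$ have weight $(1,0)$;
- $y_a$ for $a>N$, $w_a$ for $a\le N$, and $c$ have weight $(0,1)$;
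- the remaining variables have weight $(0,0)$.

This respects the relations among the fugacities. Since $bc$ has weight $(1,1)$, every monomial of weight $(0,m)$ or $(m,0)$ is reduced.

From now on $x,y$ stand for the first $N$ variables of their kind, and $v,w$ for the last $N'$. They generate the monomials of weight $(0,0)$. Eliminating the other variables shows that their only relations are

$$
X=\prod x_a=\prod v_a,\qquad Y=\prod y_a=\prod w_a.
$$

Write $\Phi_+$ and $\varphi_+$ for the factors with their barred terms deleted, and $\varphi_-(\xi)=\exp\sum_{m>0} a_{-m}\xi^m$. No barred quark fugacity has weight $(0,0)$. So the part of (2) of this weight, divided by $\prod\varphi_+(x_ay_{a'})$, compares

$$
H=\frac{L\big[\prod\Phi^x_+(x_a)\Phi^y_+(y_a)\big]}{\prod\varphi_+(x_ay_{a'})}
\quad\text{with}\quad
H'=\prod\varphi_-(v_aw_{a'})\;L'\big[\textstyle\prod\Phi^v_+(v_a)\Phi^w_+(w_a)\big].
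$$

These agree at $t=0$, and their variations agree.

**The mesons at $k=0$.** By (1) and (3), at $t=0$ we have

$$
H=H_0=\frac{1-XY}{(1-X)(1-Y)},\qquad H'=H_0\prod\frac{\varphi_-(v_aw_{a'})}{1-v_aw_{a'}}.
$$

Thus $\varphi_-(\xi)=1-\xi$ at $t=0$, as for the index.

**The measures, mesons and unbarred quark terms at $k\ge1$.** Let $\eta$ be the common variation of $\log H$ and $\log H'$. It is a series in $x,y$, and also a series in $v,w$. The only monomials of both kinds are $X^jY^i$, so $\eta$ is a series in $X,Y$.

The variation of $\log H$ now gives exactly (4) with $n=N$. Here $\omega,A_m,B_m,u_m$ are the variations of $L,f^x_m,f^y_m,a_m$. The variation of $\log H'$ gives (4) with $n=N'$ and the same $\eta$, for the variations of $L',f^v_m,f^w_m,-a_{-m}$.

Shift $s,\kappa,\tilde\kappa$ by $t^e\delta s,\ t^e\delta\kappa,\ t^e\delta\tilde\kappa$. This changes $pq$ only in $\mathfrak m^{k+1}$. From $a_m=(\kappa\tilde\kappa)^md_m/m$ and the form of $H_0$, the resulting changes on the electric side are

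$$
u_1=\delta s+\delta\kappa+\delta\tilde\kappa,\qquad u_2=\delta\kappa+\delta\tilde\kappa,\qquad \eta_{10}=N\delta\kappa+\text{const}\cdot\delta s.
$$

This linear map is invertible. We can therefore adjust the three parameters so that the variation between $S$ and $I$ has $u_1=u_2=\eta_{10}=0$.

Apply the lemma to the electric side. Part (a) gives $u=0$. Part (b) shows that $\eta$ is constant and that the remaining variations have the form (6).

Now apply it to the magnetic side. Since $\eta$ is constant, the $a_{-m}$ do not vary, and the remaining variations again have the form (6), with some derivation $D'$.

The coordinate changes $\exp(-t^eD)$ and $\exp(-t^eD')$, together with the common factor $1-t^e\eta$, remove all these variations. Do this for each monomial $t^e$ of degree $k$.

**The barred quark terms, at any $k\ge0$.** Everything now agrees modulo $\mathfrak m^{k+1}$, except possibly the coefficients $f_{-m}$ of the quarks and antiquarks. Suppose that one of these differs, and take $m$ minimal. By the symmetry between quarks and antiquarks, we may assume that for some $t^e$ the variations $h$ of $f^x_{-m}$ and $h'$ of $f^v_{-m}$ are not both zero.

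Take the part of (2) of weight $(0,m)$. The monomials $\bar y_a,\bar w_a$ contain $b$, so they do not occur. The monomials $\bar x_a=cv_a$ and $\bar v_a=cx_a$ have second weight 1. By the minimality of $m$, the variation is

$$
c^mP_m(v)\,\langle hK_xK_y\rangle
=c^mP_m(x)\,\frac{\prod(1-v_aw_{a'})}{\prod(1-x_ay_{a'})}\,\langle h'K_vK_w\rangle.
$$

Cancel $c^m$, and set all the $v$ and $x_2,\dots,x_N$ to zero. This respects the relation $\prod x_a=\prod v_a$, because $N\ge2$. The left side vanishes, so $\langle h'K_w\rangle=0$ and $h'=0$.

The unspecialized left side is therefore zero as well. Our series have no zero divisors, since their monomials lie in a lattice. So $\langle hK_xK_y\rangle=0$ and $h=0$, a contradiction. This completes the induction and proves Theorem 1. ∎

## 6. Illustration

Take $SU(2)$ with six doublets, whose dual consists of 15 singlets. Give each doublet the fugacity $z$, so that $T=z^6$. The Molien function, computed in [1], begins

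$$
M=1+15z^2+105z^4+490z^6+1764z^8+\cdots.
$$

The obvious way to include a superpotential is to keep Haar measure and add one fermion for each F-term. This means taking $\varphi=(1-\bar\xi)/(1-\xi)$. The magnetic theory then gives

$$
(1+z^2)^{15}=1+15z^2+105z^4+455z^6+1365z^8+\cdots.
$$

In the electric theory the six fermionic doublets have fugacity $z^5$. There are 6 doublets at order $z$ and 70 at order $z^3$ for them to pair with. The result is

$$
M-36z^6-420z^8+\cdots=1+15z^2+105z^4+454z^6+1344z^8+\cdots.
$$

Multiplying the measure by $1+T$ repairs order $z^6$, but leaves $1359$ against $1365$ at order $z^8$. Corollary 2 says that no finite repair succeeds.

The simplest true solution has $s=0$. Denoting characters by their dimensions,

$$
d_1=1-T+\cdots,\qquad d_2=1-2T+\cdots,\qquad V=1+T(\mathbf 1+\mathbf 3+\mathbf 5)+\cdots.
$$

On the electric side, $V$ adds $z^6+36z^8$, and $d_1,d_2$ add $-36z^8+6z^8$. On the magnetic side, $d_1$ adds $-15z^8$. Both theories give

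$$
1+15z^2+105z^4+455z^6+1350z^8+\cdots.
$$

The original Molien function can also be read off from the magnetic theory, for any $N$ and $F$. By section 5, the weight $(0,0)$ part of the magnetic side at $t=0$ is $\langle K_xK_y\rangle$, the Molien function with $N$ flavors. Its expansion in Schur functions of $x$ and $y$ involves only partitions with at most $N$ rows. By Cauchy's identity, the same expansion in $F$ variables is the Molien function with $F$ flavors (compare [16]).

## 7. Another example

The method also applies to the duality of Intriligator and Pouliot [17]. Here I treat only solutions of Molien's shape.

Let $Sp(N)$ have rank $N\ge1$, with $2N+2N'+4$ fundamentals. The dual group is $Sp(N')$, with $N'\ge0$. The fugacities obey $x_iv_i=b$ and $\prod x_i=b^{2N'+2}$, and $b^2$ is to be replaced by $T$. Duality invariance reads

$$
L\Big[\prod_i\det\varphi(x_ig)\Big]=\prod_{i<j}\varphi(x_ix_j)\;L'\Big[\prod_i\det\varphi(v_ig)\Big].\tag{9}
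$$

The index with $pq=T$ satisfies (9), by [7, Theorem 3.1].

**Theorem 2.** *If (1) and (9) hold, then $\varphi=\Gamma$ with $pq=T$ and $s\in\mathfrak m$, and both measures are $\alpha\langle V\,\cdot\,\rangle$.*

*Proof.* Give weight 0 to $x_i$ for $i\le2N+2$ and to $v_i$ for $i>2N+2$. Give weight 1 to the other variables and to $b$. The only relation among the variables of weight zero is $\prod x_i=\prod v_i$. Define $H$ and $H'$ as before, with the meson products now taken over pairs $i<j$.

On either side there are $2n$ variables of weight zero, where $n-1$ is the rank. Split them into two sets of $n$, renamed $x$ and $y$. In place of Cauchy's identity use Littlewood's [18],

$$
\Delta(x)\prod_{a<a'}(1-x_ax_{a'})\,K_x=\sum_\nu[\nu]_x\,\mathrm{sp}_\nu,\tag{10}
$$

where the $\mathrm{sp}_\nu$ are the irreducible characters of $Sp(n-1)$. For this number of variables, (10) follows by evaluating in two ways the determinant whose columns are $1$ and $x_a/((1-x_az_j)(1-x_a/z_j))$, $j<n$. Cauchy's determinant gives the left side, and expansion in powers of the $x_a$ gives the right side.

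It follows that $H_0=1-XY$, and hence $\varphi_-=1-\xi$ at $t=0$.

At order $k\ge1$, the common variation $\eta$ of $\log H$ and $\log H'$ is a series in $XY$. We obtain (7) with $\mathrm{sp}_\nu$ in place of $\chi_\nu$, and with $P_m(x)P_m(y)$ replaced by

$$
P_m(x)P_m(y)+Q_m(x)+Q_m(y),\qquad Q_m(x)=\sum_{a<a'}(x_ax_{a'})^m.
$$

The new terms leave one sequence grounded, so (5) still holds, including for $n=1$.

On the electric side $n\ge2$, so $u_m=u_2$ for $m\ge2$. After adjusting $s$, all the $u_m$ equal one number $\epsilon$. Molien's shape then gives $A_m=B_m=\epsilon\operatorname{tr}g^m$.

Now set $y=0$. The Euler operator $\sum_ax_a\partial/\partial x_a$ multiplies $K_x$ by $\sum_mP_m(x)\operatorname{tr}g^m$. It multiplies $\langle K_x\rangle=\prod_{a<a'}(1-x_ax_{a'})^{-1}$ by $2\sum_mQ_m(x)$. The linearized equation therefore becomes

$$
\omega(K_x)/\langle K_x\rangle=\eta_{00}-\epsilon\sum_mQ_m(x).
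$$

Multiply by $\Delta(x)$. By (10), the left side contains only grounded determinants. For $m\ge n$, the product $Q_m(x)\Delta(x)$ contains $[n-1,\dots,2,m+1,m]_x$ exactly once, and this determinant is not grounded. So $\epsilon=0$. Then $\omega=\eta_{00}\langle\,\cdot\,\rangle$, and $\eta$ is constant.

On the magnetic side, (5) now shows that the $a_{-m}$ do not vary. Since $\varphi$ determines every factor, the variation of $L'$ is also $\eta_{00}\langle\,\cdot\,\rangle$. A common rescaling of the measures removes it, and the induction continues. ∎

## References

[1] P. Pouliot, Molien Function for Duality, hep-th/9812015.

[2] N. Seiberg, Electric-Magnetic Duality in Supersymmetric Non-Abelian Gauge Theories, Nucl. Phys. B 435 (1995) 129.

[3] C. Römelsberger, Counting Chiral Primaries in N=1, d=4 Superconformal Field Theories, hep-th/0510060; Calculating the Superconformal Index and Seiberg Duality, arXiv:0707.3702.

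[4] J. Kinney, J. Maldacena, S. Minwalla and S. Raju, An Index for 4 Dimensional Super Conformal Theories, hep-th/0510251.

[5] F. Dolan and H. Osborn, Applications of the Superconformal Index for Protected Operators and q-Hypergeometric Identities to N=1 Dual Theories, arXiv:0801.4947.

[6] V. Spiridonov, On the Elliptic Beta Function, Russian Math. Surveys 56 (2001) 185.

[7] E. Rains, Transformations of Elliptic Hypergeometric Integrals, Ann. Math. 171 (2010) 169, math/0309252.

[8] V. Spiridonov and G. Vartanov, Elliptic Hypergeometry of Supersymmetric Dualities, arXiv:0910.5944.

[9] M.-x. Huang, G.-f. Ren and X. Wang, Superconformal Index Identities for Dual Gauge Theories, arXiv:2611.34487.

[10] D. Kutasov and J. Lin, N=1 Duality and the Superconformal Index, arXiv:1402.5411.

[11] D. Gaiotto, L. Rastelli and S. Razamat, Bootstrapping the Superconformal Index with Surface Defects, arXiv:1207.3577.

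[12] B. Totaro, Chern Numbers for Singular Varieties and Elliptic Homology, Ann. Math. 151 (2000) 757.

[13] E. Feldheim, Izv. Akad. Nauk SSSR Ser. Mat. 5 (1941) 241; I. Lanzewizky, C. R. (Doklady) Acad. Sci. URSS 31 (1941) 199.

[14] A. Kels and M. Yamazaki, Elliptic Hypergeometric Sum/Integrals for Orthogonal Groups and Seiberg Duality on the Lens Space, arXiv:2611.13803.

[15] I. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford, 1995.

[16] J. Gray, A. Hanany, Y.-H. He, V. Jejjala and N. Mekareeya, SQCD: A Geometric Aperçu, arXiv:0803.4257.

[17] K. Intriligator and P. Pouliot, Exact Superpotentials, Quantum Vacua and Duality in Supersymmetric SP(N_c) Gauge Theories, hep-th/9505006.

[18] D. Littlewood, The Theory of Group Characters, 2nd ed., Oxford, 1950.
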